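\documentclass[10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{times,microtype,amsmath,amsthm,amssymb,xspace,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\mypar}[1]{\medskip\noindent{\bfseries #1.}~}
\newcommand{\sccg}{\textsc{scc-graph}\xspace}
\newcommand{\sccgt}{\textsc{scc-graph-t}\xspace}
\newcommand{\sconn}{\textsc{str-conn}\xspace}
\newcommand{\sconnt}{\textsc{str-conn-t}\xspace}
\newcommand{\reach}{\textsc{reach}\xspace}
\newcommand{\reacht}{\textsc{reach-t}\xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
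\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal Pass--Space Tradeoffs for Strongly Connected Components\\ in Streaming Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghosh and Kuchlous [ESA'24] showed that one pass and $O(n\log n)$ bits suffice to list the strongly connected components (SCCs) of an $n$-node tournament in topological order, and that $p$ passes require $\Omega(n/p)$ bits. We close the gap between these bounds. With the output written on a write-only tape, the $p$-pass space complexity is
\[
\Theta\Big(\frac{n\log n}{p}\Big)\qquad\text{for every } 1\le p\le n/\log^2 n .
\]
The upper bound holds for all digraphs without non-edges, and the lower bound holds for randomized algorithms on acyclic tournaments. The algorithm for the full range is randomized. A deterministic algorithm attains the same bound for $p\le n^{1-\eps}$, for any fixed $\eps>0$, and loses at most a logarithmic factor in the rest of the range.

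The algorithms also decide strong connectivity and reachability. We prove that these one-bit problems require $\Omega(n\log n/p)$ bits deterministically, and $\Omega(n\log n)$ bits in one randomized pass. In fact, their deterministic communication complexity on tournaments is $(1\pm o(1))\,n\log_2 n$. Finally, we extend the tradeoff to digraphs that are $k$-close to tournaments, using $\tO(n/p+k)$ space.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A graph streaming algorithm spends two resources, passes over the edges and memory, and one would like to know the rate at which they can be exchanged. Connectivity problems on general directed graphs (digraphs) are expensive in both. This led Chakrabarti, Ghosh, McGregor, and Vorotnikova \cite{CGMV20} to study \emph{tournaments}, the orientations of complete graphs. Baweja, Jia, and Woodruff \cite{BJW22} found the strongly connected components (SCCs) of a tournament in $p+1$ passes and $\tO(n^{1+1/p})$ space. Ghosh and Kuchlous \cite{GK24} then showed that the degrees determine the SCCs and their order. Their main theorem is a deterministic single-pass algorithm that uses $O(n\log n)$ bits.

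Ghosh and Kuchlous also proved that strong connectivity and reachability on tournaments need $\Omega(n/p)$ bits in $p$ passes. For acyclicity testing they gave an $\tO(n/p)$-space algorithm, but their upper bound for the connectivity problems does not decrease with $p$. This leaves two questions: (i) \emph{do $p$ passes reduce the space for SCC decomposition by a factor of $p$?} and (ii) \emph{is the factor $\log n$ necessary?}

We answer both questions positively. The difficulty in (i) is that the degree criterion concerns the \emph{sorted} degree sequence. With $S$ words of memory, one can inspect all degrees in $n/S$ passes, but can test only about $S$ prefixes of the sorted sequence while doing so. Testing every prefix in this way takes about $(n/S)^2$ passes, which gives space $\tO(n/\sqrt p)$.

Our algorithms use in-neighborhoods as well as degrees. If a boundary between SCCs separates two vertices, then the in-neighborhood of one contains that of the other. The difference contains every component between them, and sparse recovery enumerates it at a cost proportional to its size. This suggests divide and conquer, but we do not know in advance which pairs have nested in-neighborhoods. Our deterministic algorithm never checks. It ensures that each candidate it tests is an actual vertex set whose statistics are known exactly, so a failed recovery cannot create a false boundary. Our randomized algorithm runs the recursion on samples only, and does the exact work in one sweep whose cost telescopes.

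\subsection{Our Contributions and Comparison to Prior Work}\label{sec:results}

Table~\ref{table:results} lists the results. As in \cite{GK24}, the suffix \textsc{-t} restricts a problem to tournaments. We write
\[
\lambda:=\frac{\log n}{\log(2n/p)} .
\]
Thus $\lambda\le 1/\eps$ when $p\le n^{1-\eps}$, and $\lambda\le\log n$ for all $p\le n$.

\begin{table}[!hbt]
\centering
\begin{tabular}{ccccc}
\toprule
\bf Problem & \bf Passes & \bf Space (bits) & \bf Reference & \bf Notes\\
\midrule
\sccgt & $1$ & $O(n\log n)$ & \cite{GK24} & deterministic\\
\sccgt & $p$ & $O(n\log n/p+\log^3n)$ & Theorem~\ref{thm:main} & randomized\\
\sccgt & $p$ & $O(\lambda n\log n/p+\log^3n)$ & Theorem~\ref{thm:main} & deterministic\\
\sccgt & $p$ & $\Omega(n\log n/p)$ & Theorem~\ref{thm:lb-output} & randomized, $p\le n/C$\\[0.5em]
\sconnt, \reacht & $p$ & $\Omega(n/p)$ & \cite{GK24} & randomized\\
\sconnt, \reacht & $p$ & both upper bounds above & Corollary~\ref{cor:decision} & \\
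\sconnt, \reacht & $p$ & $\Omega(n\log n/p)$ & Theorem~\ref{thm:lb-det} & deterministic\\
\sconnt, \reacht & $1$ & $\Omega(n\log n)$ & Theorem~\ref{thm:lb-one} & randomized\\[0.5em]
\sccg & $1$ & $\tO(n+k)$ & \cite{GK24} & $k$-close to tournament\\
\sccg & $p$ & $\tO(n/p+k)$ & Theorem~\ref{thm:close} & $k$-close to tournament\\
\bottomrule
\end{tabular}
\caption{New and previous bounds. Here $1\le p\le n$, and $C$ is an absolute constant.}
\label{table:results}
\end{table}

\mypar{SCC decomposition} We study the problem solved by the main theorem of \cite{GK24}.
\begin{description}
\item \sccg: Output the vertex sets of the SCCs of the input digraph, one after another, in a topological order.
\end{description}
When every two vertices are adjacent, the order is unique and determines the graph obtained by contracting the SCCs. The answer does not fit in $o(n\log n)$ bits, so it is written on a write-only tape, as in multipass sorting \cite{MP80}. Theorems~\ref{thm:main} and~\ref{thm:lb-output} show that the randomized complexity of \sccgt is $\Theta(n\log n/p)$ for all $p\le n/\log^2n$. For fixed $\eps>0$ and $p\le n^{1-\eps}$, the deterministic complexity is the same. We know of no earlier $o(n)$-space streaming algorithm for this problem in the literature.

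\mypar{Strong connectivity and reachability} These problems do not depend on any output convention.
\begin{description}
\item \sconn: Decide whether the input digraph has exactly one SCC.
\item \reach: Decide whether the input digraph has a path from a given node $s$ to a given node $t$.
\end{description}
On tournaments we determine their space complexity up to polylogarithmic factors for every $p\le n$. The bounds of \cite{GK24} did so for polylogarithmic $p$. For deterministic algorithms and $p\le n^{1-\eps}$, we obtain the exact order $\Theta(n\log n/p)$. The lower bound also closes the logarithmic gaps that \cite{GK24,GKMM26} left in the deterministic communication and cut-query complexities (Section~\ref{sec:impli}).

\mypar{Almost tournaments} A digraph is \emph{$k$-close to a tournament} if at most $k$ vertex pairs carry either no edge or two edges \cite{GK24}. Theorem~\ref{thm:close} divides the term $n$ in the known bound $\tO(n+k)$ by the number of passes. We do not claim that the dependence on $k$ is optimal for $p>1$.

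\mypar{What remains open} We do not know whether deterministic algorithms need the factor $\lambda$ when $p=n^{1-o(1)}$. We also do not know whether the additive $\log^3n$ can be removed when $p>n/\log^2n$. For randomized algorithms with $p\ge2$ passes, a factor $\log n$ remains between the bounds for the two decision problems.

\subsection{Other Related Work}

The connection between degrees and strong connectivity in tournaments goes back to Landau \cite{Lan53} and Harary and Moser \cite{HM66}. We use the form given in \cite{GK24}. Ghosh, Kuchlous, Mehra, and Mukhopadhyay \cite{GKMM26} characterized the problems determined by the degree sequence, and made the algorithm for almost tournaments run in polynomial time. Chen, Cheung, Lin, and Tsai \cite{CCLT26} compute connectivity certificates for digraphs of independence number $\alpha$ in $p$ passes and $O(\alpha n^{1+1/p})$ words. Recent multipass algorithms for general digraphs appear in \cite{GJ26,HLMT26}. All these algorithms use at least linear space. Tournament reachability is in logarithmic space \cite{Tan01}, which gives a streaming algorithm with polynomially many passes.

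Quicksort-style pivoting was used for streaming digraphs in \cite{CGMV20,GJ26}, with enough memory to record the subproblem of every vertex. Here the subproblems must be represented implicitly. Our first lower bound combines the output-counting method of Borodin and Cook \cite{BC82} with a number-on-the-forehead split of the input \cite{CFL83}. Our second uses matrix rank, as does the classical bound for undirected connectivity \cite{HMT88}. Mande, Paraashar, Sanyal, and Saurabh \cite{MPSS24} proved a deterministic $\Omega(n\log n)$ communication bound for a different tournament problem, finding a vertex of maximum outdegree.

\section{Preliminaries}\label{sec:prelims}

\mypar{Notation and Terminology} The input is a digraph $G=(V,E)$ without loops on $V=[n]$, where $n$ is sufficiently large. A \emph{non-edge} is a pair of distinct vertices with no edge in either direction. We write $N(v)$ for the set of in-neighbors of $v$, and call $d(v):=|N(v)|$ the \emph{degree} of $v$. The \emph{weight} $w(v)$ is the outdegree minus the indegree, and $w(U):=\sum_{v\in U}w(v)$. Logarithms are binary, a \emph{word} has $O(\log n)$ bits, and $\tO$ hides factors polylogarithmic in $n$.

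Suppose that $G$ has no non-edge, and let $V_1,\dots,V_m$ be its SCCs in topological order. Put $c_i:=|V_1|+\dots+|V_i|$ and $U(c_i):=V_1\cup\dots\cup V_i$, with $c_0=0$ and $U(0)=\emptyset$. We call $c_1,\dots,c_m$ the \emph{breakpoints} of $G$.

\begin{fact}[{\cite[Section 3.1.1]{GK24}}]\label{fact:gk}
Let $G$ have no non-edge.
\begin{enumerate}
\item[(a)] A nonempty set $U\subseteq V$ equals $U(c)$ for a breakpoint $c$ if and only if no edge enters $U$. This holds if and only if $w(U)=|U|(n-|U|)$.
\item[(b)] Let $c$ be a breakpoint. If $v\in U(c)$, then $N(v)\subseteq U(c)\setminus\{v\}$. Otherwise $U(c)\subseteq N(v)$. Hence $U(c)=\{v:d(v)<c\}$ and $V_i=\{v:c_{i-1}\le d(v)<c_i\}$.
\end{enumerate}
\end{fact}

\mypar{The Graph Streaming Model} The edges arrive in an adversarial order in each pass, and space means bits of working memory. The output tape is written from left to right and cannot be read. Each symbol on it is a vertex name or a separator. Lower bounds for randomized algorithms assume success probability at least $2/3$. We need the following results.

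\begin{fact}[\cite{GK24}]\label{fact:onepass}
One deterministic pass solves \sccg in $O(n\log n)$ bits on digraphs with no non-edge. On digraphs $k$-close to a tournament, one deterministic pass and $\tO(n+k)$ bits yield the non-edges and the SCCs in a topological order. These determine the reachability relation.
\end{fact}

\begin{fact}[Sparse recovery]\label{fact:sparse}
For every $t\geq 1$, there is a deterministic linear sketch of $x\in\{-1,0,1\}^n$ that uses $O(t)$ words and returns a vector with at most $t$ nonzero entries. If $x$ has at most $t$ nonzero entries, the returned vector is $x$.
\end{fact}

This is syndrome decoding \cite{Mas69}. Store $\sum_v x_vv^i$ for $0\le i<2t$, modulo a prime in $(n,2n]$. By the Vandermonde determinant, these sums distinguish all $t$-sparse vectors. If none fits, return zero.

\begin{fact}[\cite{AMS99}]\label{fact:ams}
A randomized linear sketch of $O(\log n)$ words estimates the support size $\|x\|_2^2$ of $x\in\{-1,0,1\}^n$ within a factor $1\pm\frac12$, with probability at least $1-n^{-5}$.
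\end{fact}

\mypar{The Communication Model} Alice and Bob hold disjoint edge sets whose union is the input. A $p$-pass algorithm with $\beta$ bits of memory for a decision problem gives a protocol with $(2p-1)\beta+1$ bits. For $p=1$ it gives a one-way protocol with $\beta$ bits.

\begin{fact}[\cite{MS82}]\label{fact:rank}
The deterministic communication complexity of a Boolean function is at least the logarithm of the real rank of its matrix.
\end{fact}

\begin{fact}[Augmented Index \cite{MNSW98}]\label{fact:aug}
Suppose Alice holds $x\in\{0,1\}^K$, and Bob holds $i$ and $x_1,\dots,x_{i-1}$. A randomized one-way protocol in which Bob outputs $x_i$ needs $\Omega(K)$ bits.
\end{fact}

\section{Multipass Algorithms for SCC Decomposition and Applications}

Section~\ref{sec:main} proves the main upper bound. Section~\ref{sec:apps} applies it to the decision problems and to almost tournaments.

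\subsection{Finding the SCC-graph}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $1\le p\le n$ and $\lambda=\log n/\log(2n/p)$. On $n$-node digraphs with no non-edge, \sccg can be solved in at most $p$ passes
\begin{enumerate}
\item[(i)] deterministically, using $O(\lambda\, n\log n/p+\log^3n)$ bits;
\item[(ii)] with probability at least $1-1/n$, using $O(n\log n/p+\log^3n)$ bits.
\end{enumerate}
\end{theorem}

Both algorithms use $O(S)$ words, for an integer parameter $S\le n$. They find the breakpoints in increasing order and hand them to a common output procedure.

\subsubsection{Pairs, Gap Tests, and the Output}

Introduce two symbols $\bot$ and $\top$, with $N(\bot)=\emptyset$, $d(\bot)=0$, $N(\top)=V$ and $d(\top)=n$.

\begin{definition}[Pairs]
A \emph{pair} $(\ell,r)$ consists of elements of $V\cup\{\bot,\top\}$ with $d(\ell)<d(r)$. Its \emph{range} is the set of integers in $(d(\ell),d(r)]$, and its \emph{length} is $d(r)-d(\ell)$. Its \emph{vector} is $x^{\ell,r}:=\mathbf 1_{N(r)}-\mathbf 1_{N(\ell)}$. The pair is \emph{live} if its range contains a breakpoint.
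\end{definition}

The entries of $x^{\ell,r}$ sum to the length of the pair. Once $\ell$ and $r$ are known, a pass supplies this vector as a stream of updates: an edge $(v,r)$ increments coordinate $v$, and an edge $(v,\ell)$ decrements it. If $r=\top$, we start from the all-ones vector.

\begin{lemma}\label{lem:sandwich}
If a breakpoint $c$ lies in the range of $(\ell,r)$, then $N(\ell)\subseteq U(c)\subseteq N(r)$. In particular, the vector of a live pair of length $L$ is the indicator of the $L$-element set $N(r)\setminus N(\ell)$.
\end{lemma}

\begin{proof}
If $\ell$ is a vertex, then $d(\ell)<c$ gives $\ell\in U(c)$. If $r$ is a vertex, then $d(r)\ge c$ gives $r\notin U(c)$. Now apply Fact~\ref{fact:gk}(b). The inclusions for $\bot$ and $\top$ are trivial.
\end{proof}

\begin{definition}[Gap test]
Let $R,Y\subseteq V$ be disjoint. A pair $(z,z')$ is a \emph{gap} of $Y$ if no vertex of $Y$ has degree strictly between $d(z)$ and $d(z')$. The \emph{gap test} considers the set
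\[
C:=R\cup\{v\in Y:d(v)\le d(z)\}.
\]
It reports the triple $(|C|,z,z')$ if $|C|$ lies in the range of $(z,z')$ and $w(C)=|C|(n-|C|)$.
\end{definition}

The test needs only the size and weight of $C$.

\begin{lemma}\label{lem:gap}
Every number reported by a gap test is a breakpoint. Conversely, let $c$ be a breakpoint in the range of the gap such that $R\subseteq U(c)\subseteq R\cup Y$. Then $C=U(c)$, and the test reports $c$.
\end{lemma}

\begin{proof}
The first claim is Fact~\ref{fact:gk}(a). For the second, Fact~\ref{fact:gk}(b) gives $U(c)=R\cup\{v\in Y:d(v)<c\}$. Since $d(z)<c\le d(z')$ and the pair is a gap, the conditions $d(v)<c$ and $d(v)\le d(z)$ agree on $Y$.
\end{proof}

A \emph{listing} is a sequence $(c_1,\ell_1,r_1),\dots,(c_m,\ell_m,r_m)$ in which $c_i$ is the only breakpoint in the range of $(\ell_i,r_i)$. To \emph{scan} a set is to produce it in disjoint batches of $O(S)$ vertices, one batch at a time. One extra pass per batch gives the degrees and weights of its vertices.

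\begin{lemma}\label{lem:output}
Let $\tau\ge1$. Suppose that, for every live pair $(\ell,r)$ of length $L$, we can scan $N(r)\setminus N(\ell)$, with degrees, in $O(\tau+L/S)$ passes and $O(S)$ words. Then a listing that arrives one triple at a time can be turned into the output of \sccg using $O(\tau n/S)$ further passes and $O(S)$ words.
\end{lemma}

\begin{proof}
Put $\ell_0=\bot$, $c_{-1}=0$ and $c_{m+1}=n$. Suppose that $V_1,\dots,V_i$ have been written. Keep $c_i$ and $\ell_i$, and store the arriving breakpoints until the first $j$ with $c_j-c_i\ge S$ or $c_j=n$. At most $S$ breakpoints are stored.

The pair $(\ell_i,r_j)$ is live. By Lemma~\ref{lem:sandwich}, $N(\ell_i)\subseteq U(c_i)$ and $U(c_j)\subseteq N(r_j)$. Hence $N(r_j)\setminus N(\ell_i)$ contains $V_{i+1}\cup\dots\cup V_j$. Scan this set twice. In the first scan, store the vertices with degrees in $[c_i,c_{j-1})$. There are fewer than $S$ of them, and Fact~\ref{fact:gk}(b) lets us write them as $V_{i+1},\dots,V_{j-1}$. In the second scan, write the vertices with degrees in $[c_{j-1},c_j)$ as they appear. They form $V_j$.

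There are at most $n/S+1$ such rounds. By the definition of a listing, the pair used in this round has length at most $c_{j+1}-c_{i-1}$. Each component contributes to at most three of these bounds, so the lengths sum to at most $3n$.
\end{proof}

\subsubsection{The Deterministic Algorithm}

Let $F\ge\log n$ be an integer, let $S=F^2\le n$, and put $h:=\lceil\log_Fn\rceil$. Note that $h\le F$. We need a scan whose cost is bounded even when the pair is not live.

\begin{lemma}\label{lem:detscan}
Given a pair $(\ell,r)$ of length $L$, a deterministic procedure scans a set $X(\ell,r)\subseteq V$ that depends only on $G$ and the pair. If the pair is live, then $X(\ell,r)=N(r)\setminus N(\ell)$. The procedure uses $O(S)$ words, at most $\lceil L/S\rceil$ batches, and $O(h+L/S)$ passes. It uses one pass if $L\le S$.
\end{lemma}

\begin{proof}
Let $x=x^{\ell,r}$, $P(i)=\sum_{v\le i}x_v$ and $q=\lceil L/S\rceil$. Then $P(0)=0$ and $P(n)=L$. Put $b_0=0$ and $b_q=n$.

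For $1\le j<q$, we find a label $b_j$ with $P(b_j)=jS$. Maintain an interval $(a,b]$ with $P(a)<jS\le P(b)$, starting from $(0,n]$. In one pass, split it into at most $F$ nearly equal parts, evaluate $P$ at their endpoints, and keep the first part that satisfies the invariant. After $h$ passes we have $b=a+1$. Since $x_b\le1$, we may take $b_j=b$. We run $F$ searches at a time, in $O(F^2)$ words, whenever new labels are needed.

For $j=1,\dots,q$, stop if $b_j\le b_{j-1}$. Otherwise, apply Fact~\ref{fact:sparse} with $t=S$ to the restriction of $x$ to $(b_{j-1},b_j]$. Batch $j$ is the part of the returned support that lies in this interval. The batches are always disjoint. If the pair is live, then $x$ is a $0/1$ vector, the labels increase, and each interval contains at most $S$ ones. In that case every recovery is correct.

The number of passes is at most $h\lceil(q-1)/F\rceil+q$. This is at most $h+2q$, and it equals $1$ when $q=1$.
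\end{proof}

Algorithm~\ref{alg:det} produces the listing. Its arguments $\nu$ and $\sigma$ are the size and weight of a set that has already been placed to the left of the current subproblem.

\begin{algorithm}[!ht]
\caption{\textsc{Explore}$(\ell,r,\nu,\sigma)$. The initial call is \textsc{Explore}$(\bot,\top,0,0)$.}\label{alg:det}
\begin{algorithmic}[1]
\Statex \textbf{Notation:} $L=d(r)-d(\ell)$. The set $M$ is the union of $N(\ell')$ over the first arguments $\ell'$ of all active calls, including this one, and $Y=X(\ell,r)\setminus M$. Neither set is stored.
\State Let $f=L$ if $L\le S$, and $f=\min\{F,\lceil L/S\rceil\}$ otherwise.
\State Split the range of $(\ell,r)$ into $f$ \emph{buckets} of at most $\lceil L/f\rceil$ consecutive integers.
\State Scan $Y$. For each bucket, among the vertices whose degree lies in it, keep one of least and one of greatest degree.
\State Add $\ell$ and $r$, keep one element of each degree (including $r$), and sort by degree to get $\ell=z_0,z_1,\dots,z_t=r$.
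\State Call $(z_{i-1},z_i)$ \emph{inner} if both degrees lie in the same bucket.
\State Let $Y_i=Y\cap N(z_{i-1})$ for inner pairs, and $Y_i=\{v\in Y:d(v)\le d(z_{i-1})\}$ for the others.
\State Scan $Y$ again to compute all $|Y_i|$ and $w(Y_i)$.
\For{$i=1,\dots,t$}
\If{$(z_{i-1},z_i)$ is inner} \textsc{Explore}$(z_{i-1},z_i,\nu+|Y_i|,\sigma+w(Y_i))$
\Else{} run the gap test on $(z_{i-1},z_i)$ with size $\nu+|Y_i|$ and weight $\sigma+w(Y_i)$
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

To scan $Y$, take each batch of $X(\ell,r)$ and spend one pass counting the edges from each of its vertices to the first arguments on the stack. The vertices with count zero are those outside $M$. Once their degrees and weights are known, one more pass handles all inner pairs: an edge $(v,z_{i-1})$ with $v$ in the filtered batch adds $1$ to $|Y_i|$ and $w(v)$ to $w(Y_i)$. Thus each batch costs $O(1)$ extra passes.

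\begin{lemma}\label{lem:detcorrect}
The triples reported by Algorithm~\ref{alg:det} form a listing.
\end{lemma}

\begin{proof}
Associate a set $R$ with each call. The initial call has $R=\emptyset$, and a child with first argument $\ell'$ has $R'=R\cup(Y\cap N(\ell'))$. By induction, $R\subseteq M$ in every call. Hence $R$ and $Y$ are disjoint, and $(\nu,\sigma)=(|R|,w(R))$. This holds whether or not the recoveries were correct.

Every non-inner pair $(z_{i-1},z_i)$ is a gap of $Y$. Indeed, suppose that $v\in Y$ has degree strictly between $d(z_{i-1})$ and $d(z_i)$. The least and greatest degrees of $Y$ in the bucket of $d(v)$ occur in the list. So $d(z_{i-1})$ and $d(z_i)$ lie in that bucket, and the pair is inner. Therefore all tests are valid gap tests for $R$ and $Y$, and only breakpoints are reported.

We claim that if a breakpoint $c$ lies in the range of a call, then
\begin{equation}\label{eq:inv}
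R=M\subseteq U(c)\subseteq M\cup Y .
\end{equation}
The range of every active call contains $c$, so Lemma~\ref{lem:sandwich} gives $M\subseteq U(c)\subseteq N(r)$. The pair is live and $N(\ell)\subseteq M$, so $Y=N(r)\setminus M$. This proves both inclusions. The equality holds in the initial call. If it holds in a call, and $c$ lies in the range of a child with first argument $\ell'$, then $N(\ell')\subseteq U(c)\subseteq M\cup Y$. Hence
\[
R'=M\cup(Y\cap N(\ell'))=M\cup N(\ell'),
\]
which is the set $M$ of the child. This proves \eqref{eq:inv}.

The ranges of the pairs $(z_{i-1},z_i)$ partition the range of their call, and a child is strictly shorter than its parent. So every breakpoint eventually lies in the range of a non-inner pair. By \eqref{eq:inv} and Lemma~\ref{lem:gap}, it is reported there, and it is the only breakpoint in that range because each one equals $|C|$. Finally, the tested ranges are disjoint and are visited in increasing order.
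\end{proof}

\begin{lemma}\label{lem:detcost}
Algorithm~\ref{alg:det} uses $O(S)$ words and $O(hn/S)$ passes.
\end{lemma}

\begin{proof}
Say that a call is \emph{small} if $L\le S$, \emph{medium} if $S<L\le FS$, and \emph{large} otherwise. A call has at most $f$ children, each of length less than $L/f$. A small call has no children, since its buckets are singletons. The children of a medium call are small. The children of a large call have length less than $L/F$. Thus medium and large calls occur at no more than $h$ depths.

Each medium or large call keeps $O(F)$ words on the stack, for a total of $O(hF)=O(S)$. The current scan and the current small call also need $O(S)$ words.

A small call costs $O(1)$ passes. Any other call costs $O(h+L/S)$ passes, including its at most $\lceil L/S\rceil$ small children. Calls at the same depth have disjoint ranges, so the terms $L/S$ sum to at most $hn/S$. For a large call, $h\le F<L/S$. Medium calls have pairwise disjoint ranges, so there are at most $n/S$ of them, and their terms $h$ sum to at most $hn/S$.
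\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For a large constant $K$, take $F=\lceil\max\{\log n,\sqrt{K\lambda n/p}\}\rceil$ and $S=F^2$. Then $O(S)$ words meet the claimed space bound. If $S>n$, use Fact~\ref{fact:onepass}. Otherwise, combine Lemmas~\ref{lem:detcorrect} and~\ref{lem:detcost} with Lemma~\ref{lem:output} for $\tau=h$. Since $\lambda\ge1/2$, we have $S\ge2n/p$, and so $h\le\lceil2\lambda\rceil\le4\lambda$. The number of passes is $O(hn/S)=O(p/K)$, which is at most $p$ for large $K$.
\end{proof}

\subsubsection{The Randomized Algorithm}

The factor $h$ arose because every level of the recursion enumerated its subproblems in full. We now remove it. Assume $10\log^2n\le S\le n$. Hashing lets us enumerate a vector with entries of both signs, given a bound on its support.

\begin{lemma}\label{lem:randscan}
Let $q\le6n$ be a power of two, and let $x\in\{-1,0,1\}^n$ have at most $qS$ nonzero entries. Partition $V$ into $q$ classes by a $6S$-wise independent uniform hash function. With probability at least $1-n^{-5}$, the restriction of $x$ to each class is correctly recovered in one pass using $O(S)$ words.
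\end{lemma}

\begin{proof}
The hash function is a random polynomial of degree less than $6S$ over a binary field of size $\Theta(n)$, with its values truncated. It occupies $O(S)$ words. The probability that some class contains at least $6S$ nonzero entries is at most
\[
q\binom{qS}{6S}q^{-6S}\le q\,(e/6)^{6S}\le n^{-5}.
\]
Otherwise Fact~\ref{fact:sparse}, with $t=6S$, succeeds on every class.
\end{proof}

In particular, if a pair of length $L$ has a vector with at most $3L$ nonzero entries, we can scan the support, with signs, in $O(1+L/S)$ passes. Every hash function and every estimate below uses fresh randomness.

Algorithm~\ref{alg:rand} has two parts. \textsc{Split} uses samples to divide $(0,n]$ into ranges. \textsc{Check} examines these ranges from left to right, maintaining an \emph{anchor} $a$ for which $w(N(a))$ is known exactly. Let $\kappa$ be the least power of two that is at least $\log n$.

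\begin{algorithm}[!ht]
\caption{Set $a\gets\bot$, record $w(N(a))=0$, and call \textsc{Split}$(\bot,\top)$.}\label{alg:rand}
\begin{algorithmic}[1]
\Statex \underline{\textsc{Split}$(\ell,r)$:}
\State $L\gets d(r)-d(\ell)$ and $\mu\gets(d(\ell)+d(r))/2$. If $L=0$, return.
\State If $L\le S$, call \textsc{Check}$(\ell,r;\ell,r)$ and return.
\State Hash $V$ into $q$ classes, where $q$ is the least power of two with $q\ge\max\{\kappa,L/S\}$.
\State Recover $x^{\ell,r}$ on the first $q/\kappa$ classes, one at a time. Let $Q$ be the union of the returned supports.
\State While doing so, find $z$ of greatest degree in $\{\ell\}\cup\{v\in Q:d(\ell)<d(v)\le\mu\}$.
\State Likewise, find $z'$ of least degree in $\{r\}\cup\{v\in Q:\mu<d(v)<d(r)\}$.
\State Call \textsc{Split}$(\ell,z)$, then \textsc{Check}$(z,z';\ell,r)$, then \textsc{Split}$(z',r)$.
\Statex
\Statex \underline{\textsc{Check}$(z,z';\ell,r)$:}
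\Statex \textbf{Notation:} $D=N(z')\setminus N(z)$, \ $R=N(z)\cup(D\cap N(\ell))$, \ $Y=(D\cap N(r))\setminus N(\ell)$.
\State Estimate the support sizes of $x^{a,z'}$ and $x^{z,z'}$. If either estimate exceeds $\frac32$ times the length of its pair, return.\label{line:estimate}
\State Scan $x^{a,z'}$ to compute $w(N(z'))=w(N(a))+\sum_vx^{a,z'}_vw(v)$. Set $a\gets z'$.
\State Scan $x^{z,z'}$ to compute $w(N(z))$ in the same way. If an entry is negative, return.
\State In this scan, also compute the sizes and weights of $R$ and of $\{v\in Y:d(v)\le d(z)\}$.
\State In this scan, store all $v\in Y$ with $d(z)<d(v)<d(z')$. If there are more than $2S$, return.\label{line:store}
\State Sort $z$, $z'$, and one stored vertex of each degree. Run the gap test for $R,Y$ on each consecutive pair, in order.
\end{algorithmic}
\end{algorithm}

One extra pass per batch gives the degrees, the weights, and membership in $N(\ell)$ and $N(r)$. Since $|N(z)|=d(z)$, this determines all the sizes and weights that \textsc{Check} needs. The ranges of the pairs $(z,z')$ given to \textsc{Check} partition $(0,n]$ and arrive in increasing order. In particular, $d(a)\le d(z)$ at the start of each such call.

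\begin{lemma}\label{lem:randcost}
Algorithm~\ref{alg:rand} uses $O(S)$ words and $O(n/S)$ passes.
\end{lemma}

\begin{proof}
A child of \textsc{Split} has at most half the length of its parent. The stack therefore occupies $O(\log n)$ words, and all other steps use $O(S)$ words.

For each $i\ge0$, the calls to \textsc{Split} with length in $(2^iS,2^{i+1}S]$ have disjoint ranges. So there are at most $2n/S$ calls with $L>S$, and their lengths sum to at most $n\log n$. Each spends $O(q/\kappa)=O(1+L/(S\log n))$ passes on sampling. The total is $O(n/S)$.

There are $O(n/S)$ calls to \textsc{Check}. A call that returns at line~\ref{line:estimate} costs one pass. Any other call costs $O(1+(d(z')-d(a))/S)$ passes and advances the degree of the anchor from $d(a)$ to $d(z')$. These advances sum to at most $n$.
\end{proof}

\begin{lemma}\label{lem:randcorrect}
With probability $1-O(n^{-4})$, the triples reported by Algorithm~\ref{alg:rand} form a listing.
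\end{lemma}

\begin{proof}
Consider a call \textsc{Split}$(\ell,r)$ on a live pair with $L>S$, and let $X=N(r)\setminus N(\ell)$. Then $|X|=L\le qS$. Unless recovery fails, $Q$ contains each vertex of $X$ with probability $1/\kappa$, and these events are $S$-wise independent. If at least $S$ vertices of $X$ have degree in $(d(\ell),\mu]$, fix $S$ of them with the greatest degrees. The hash function misses them all with probability $(1-1/\kappa)^S\le n^{-5}$. If it samples one, fewer than $S$ vertices of $X$ have degree in $(d(z),\mu]$. The same argument applies above $\mu$. Thus, except with probability $O(n^{-5})$,
\begin{equation}\label{eq:few}
|\{v\in N(r)\setminus N(\ell):d(z)<d(v)<d(z')\}|\le2S .
\end{equation}
For a live pair with $L\le S$, we have $(z,z')=(\ell,r)$ and \eqref{eq:few} holds trivially.

If the estimates in line~\ref{line:estimate} are accurate and the call continues, each support has size at most three times the corresponding length. Lemma~\ref{lem:randscan} then applies to both scans. There are $O(n)$ randomized steps. By a union bound, we may assume that all estimates are accurate, all scans in \textsc{Check} are exact, and \eqref{eq:few} holds for all live calls. Every stored value $w(N(a))$ is then correct. Every test is a valid gap test, so only breakpoints are reported.

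Let $c$ be a breakpoint, and take the call \textsc{Check}$(z,z';\ell,r)$ for which $c$ lies in the range of $(z,z')$. It also lies in the ranges of $(a,z')$ and $(\ell,r)$. By Lemma~\ref{lem:sandwich}, both estimated supports equal the corresponding lengths, and $x^{z,z'}$ has no negative entry. Since $Y\subseteq N(r)\setminus N(\ell)$, inequality~\eqref{eq:few} shows that the call also gets past line~\ref{line:store}. Lemma~\ref{lem:sandwich} further gives
\[
R\subseteq N(z)\cup N(\ell)\subseteq U(c)\subseteq N(z')\cap N(r)\subseteq R\cup Y .
\]
By Lemma~\ref{lem:gap}, the gap whose range contains $c$ reports it, and that range contains no other breakpoint. The reports come in increasing order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
For a large constant $K$, take $S=\lceil K\max\{n/p,\log^2n\}\rceil$. If $S>n$, use Fact~\ref{fact:onepass}. Otherwise, feed the reports of Algorithm~\ref{alg:rand} to Lemma~\ref{lem:output}, using the scan of Lemma~\ref{lem:randscan} and $\tau=1$. With probability $1-O(n^{-4})$, the output is correct and the run uses $O(S)$ words and $O(n/S)\le p$ passes. We abort any run that would exceed these bounds.
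\end{proof}

\begin{remark}
In each pass, both algorithms compute only affine functions of the adjacency matrix, chosen before the pass. These can be maintained modulo numbers of $O(\log n)$ bits. Hence Theorem~\ref{thm:main} also holds for streams with edge deletions, provided the final digraph has no non-edge.
\end{remark}

\subsection{Reachability, Strong Connectivity, and Almost Tournaments}\label{sec:apps}

By watching the output symbols as they are produced, we can count the components and record the indices of those containing $s$ and $t$. There is a path from $s$ to $t$ exactly when the first index is at most the second.

\begin{corollary}\label{cor:decision}
On digraphs with no non-edge, \sconn and \reach can be solved within both bounds of Theorem~\ref{thm:main}.
\end{corollary}

To handle non-edges, we find orientations for them that do not change the SCCs.

\begin{theorem}\label{thm:close}
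For $1\le p\le n$, there is a deterministic $p$-pass $\tO(n/p+k)$-space algorithm for \sccg on digraphs that are $k$-close to a tournament.
\end{theorem}

\begin{proof}
For $p<12$, use Fact~\ref{fact:onepass}. Otherwise, recover the non-edges in one pass, as in \cite{GK24}: apply sparse recovery to the vector that assigns to each vertex pair one minus its number of edges. Let $Z$ be the set of their at most $2k$ endpoints. In a second pass, apply Fact~\ref{fact:onepass} to $G[Z]$. This stores its reachability relation implicitly in $\tO(k)$ bits.

The digraph $H=G-Z$ has no non-edge. Run Theorem~\ref{thm:main}(i) on $H$ with at most $\lfloor p/4\rfloor$ passes. Buffer its output in batches of $\lceil4n/p\rceil$ vertices, each with its component index. With one extra pass per batch, compute two numbers for every $y\in Z$: the least index $\mathrm{lo}(y)$ of an out-neighbor in $H$, and the greatest index $\mathrm{hi}(y)$ of an in-neighbor in $H$. Their default values are $+\infty$ and $-\infty$.

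For distinct $y,z\in Z$, there is a path from $y$ to $z$ with nonempty interior in $H$ if and only if $\mathrm{lo}(y)\le\mathrm{hi}(z)$. Every path between vertices of $Z$ consists of such paths and edges of $G[Z]$. So a graph search in $\tO(k)$ space determines reachability in $G$ among the vertices of $Z$.

Order the classes of mutually reachable vertices of $Z$ consistently with reachability. Orient each non-edge between two classes forward, and each non-edge within a class arbitrarily. Let $G'$ be $G$ with these edges added. Along any walk in $G'$, the classes of the visited vertices of $Z$ never move backward. So no cycle uses a new edge between different classes. A new edge within a class can be replaced by a path in $G$. Hence $G'$ has the same SCCs as $G$, and its topological order is also one for $G$.

Run Theorem~\ref{thm:main}(i) on $G'$ with $\lfloor p/4\rfloor$ passes, appending the new edges to each pass. In total we use at most $3p/4+3\le p$ passes.
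\end{proof}

\section{Lower Bounds for SCC Decomposition, Strong Connectivity, and Reachability}

We first show that Theorem~\ref{thm:main}(ii) is optimal for $p\le n/\log^2n$. We then turn to the decision problems.

\subsection{A Tight Lower Bound for the SCC-graph}

\begin{theorem}\label{thm:lb-output}
There is a constant $C$ such that, for $p\le n/C$, every randomized $p$-pass algorithm for \sccgt uses $\Omega(n\log n/p)$ bits of working memory. This holds even on acyclic tournaments.
\end{theorem}

\begin{proof}
Let $m=\lfloor n/3\rfloor$, and fix disjoint sets $W_1,W_2,W_3$ of $m$ vertices each. Choose independent uniform orderings $\pi_1,\pi_2,\pi_3$ of these sets. The input is the acyclic tournament with the order
\[
\pi_1(1),\pi_2(1),\pi_3(1),\ \pi_1(2),\pi_2(2),\pi_3(2),\ \dots,\ \pi_1(m),\pi_2(m),\pi_3(m),
\]
followed by the remaining vertices in a fixed order. Every vertex pair is disjoint from some $W_j$, and we assign it to the least such $j$. The stream has three segments. Segment $j$ gives the orientations of the pairs assigned to $j$, in a fixed order of the pairs. Its content does not depend on $\pi_j$.

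Suppose the algorithm uses $\beta$ bits. Fix its coins so that it succeeds with probability at least $2/3$ over the input. A run consists of $3p$ phases, each reading one segment. We attach preprocessing to the first phase and postprocessing to the last. In a successful run, some phase writes at least $m/p$ consecutive vertices among the first $3m$. Let it read segment $j$, and put $b=\lfloor m/(3p)\rfloor$. Then the first $b$ vertices of $W_j$ that it writes are $\pi_j(i),\dots,\pi_j(i+b-1)$ for some $i\le m$.

Now fix a phase, a memory state, and $i$, and consider the phase started from this state. Given the two orderings other than $\pi_j$, its output is fixed, while $\pi_j$ is uniform. So the match above has probability at most $(m-b)!/m!\le(m/2)^{-b}$. A union bound gives
\[
2/3\le 3p\cdot2^\beta\cdot m\cdot(m/2)^{-b}.
\]
Thus $\beta\ge b\log(m/2)-O(\log n)$. This is $\Omega(n\log n/p)$ when $n/p$ exceeds a large constant.
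\end{proof}

\subsection{Deterministic Lower Bounds for Strong Connectivity and Reachability}

\begin{theorem}\label{thm:lb-det}
Every deterministic protocol for \sconnt or \reacht communicates at least $n\log n-O(n\log\log n)$ bits. Hence every deterministic $p$-pass algorithm for either problem uses $\Omega(n\log n/p)$ bits.
\end{theorem}

We reduce from the problem of deciding whether two ordered partitions share a prefix. Let $\cP$ be the set of ordered partitions $A=(A_1,\dots,A_m)$ of a set of size $bm$ into blocks of size $b$. Write $A_{\le j}=A_1\cup\dots\cup A_j$. Define a $\cP\times\cP$ matrix by $\Phi(A,B)=1$ if $A_{\le j}\ne B_{\le j}$ for all $j\in[m-1]$, and $\Phi(A,B)=0$ otherwise.

\begin{lemma}\label{lem:rank}
If $\binom{2b}{b}\ge2m$, then $\operatorname{rank}\Phi\ge|\cP|/2$.
\end{lemma}

\begin{proof}
For $J\subseteq[m-1]$, let $E_J(A,B)$ indicate that $A_{\le j}=B_{\le j}$ for all $j\in J$. Then $E_{[m-1]}$ is the identity matrix, and inclusion--exclusion gives
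\[
\Phi=\sum_{J\subseteq[m-1]}(-1)^{|J|}E_J .
\]
Call two partitions \emph{$j$-equivalent} if they agree on all prefixes except possibly the $j$th. They can differ only in how $A_j\cup A_{j+1}$ is divided, so each class has $\binom{2b}{b}$ members. Let $\cK\subseteq\mathbb R^{\cP}$ consist of the vectors that sum to zero on every $j$-equivalence class, for every $j\in[m-1]$. Counting constraints gives
\[
\dim\cK\ge|\cP|-(m-1)\,|\cP|\Big/\binom{2b}{b}\ge|\cP|/2 .
\]
If $J\ne[m-1]$, choose $j\in[m-1]\setminus J$. Each row of $E_J$ is constant on $j$-equivalence classes, so $E_J$ vanishes on $\cK$. Hence $\Phi f=(-1)^{m-1}f$ for every $f\in\cK$, and $\operatorname{rank}\Phi\ge\dim\cK$.
\end{proof}

The space $\cK$ is the top homology of a rank-selected Boolean lattice, studied by Stanley \cite{Sta82}. We need only the dimension count above.

\begin{proof}[Proof of Theorem~\ref{thm:lb-det}]
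Let $b=\lceil\log n\rceil$ and $m=\lfloor n/(b+2)\rfloor$, so that $\binom{2b}{b}\ge2^b\ge2m$. Alice holds $A\in\cP$ and Bob holds $B\in\cP$. Both add the same $n-(b+2)m$ new elements to their first block, which does not affect which prefixes agree. Call the enlarged ground set $W$. The tournament has the vertices of $W$ and two further vertices $y_j,z_j$ for each $j\in[m]$.

Alice orients all pairs that are not contained in $W$. Let $\Gamma_j=A_j\cup\{y_j,z_j\}$. Inside $\Gamma_j$, she uses $y_j\to z_j$ and $z_j\to v\to y_j$ for all $v\in A_j$. She orients her remaining pairs from $\Gamma_i$ to $\Gamma_j$ for $i<j$. Bob orients the pairs inside $W$. He puts a strongly connected tournament on each $B_j$, which is possible as $b\ge3$. He directs all edges from $B_i$ to $B_j$ for $i<j$.

Alice's edges make each $\Gamma_j$ strongly connected, and they include $y_i\to y_j$ for $i<j$. So the nonempty proper sets entered by none of her edges are exactly the sets $\Gamma_1\cup\dots\cup\Gamma_j$ with $j<m$. None of Bob's edges enters such a set if and only if $A_{\le j}$ is a prefix of $B$. Comparing sizes, this means $A_{\le j}=B_{\le j}$. Hence the tournament is strongly connected if and only if $\Phi(A,B)=1$. Each of these sets contains $y_1$ but not $y_m$, so the same condition decides whether $y_m$ reaches $y_1$.

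By Fact~\ref{fact:rank} and Lemma~\ref{lem:rank}, the communication is at least
\[
\log\frac{(bm)!}{(b!)^m}-1\ \ge\ bm\log\frac me-1\ =\ n\log n-O(n\log\log n).\qedhere
\]
\end{proof}

\subsection{A Randomized Lower Bound for a Single Pass}

\begin{theorem}\label{thm:lb-one}
Every randomized single-pass algorithm for \sconnt or \reacht uses $\Omega(n\log n)$ bits.
\end{theorem}

\begin{proof}
We use the standard encoding of Augmented Index by comparisons \cite{MNSW98}. Let $g=\lfloor\log(n/4)\rfloor$ and $m=n-2-2^g$. Alice reads her $mg$ bits as $g$-bit numbers $x_1,\dots,x_m$, most significant bit first. She creates a vertex $u_i$ of value $x_i$ for each $i$, and a vertex $z_y$ of value $y-\frac12$ for each $0\le y<2^g$. She streams the acyclic tournament that orders these vertices by value, breaking ties by index.

Bob wants a bit of some $x_i$ and knows its more significant bits. Let $y$ consist of those bits, then a one, then zeros. The wanted bit is zero if and only if $x_i<y$, that is, $u_i$ precedes $z_y$. Bob adds vertices $s$ and $t$. He orients their edges so that $u_i$ is the only out-neighbor of $s$, and $z_y$ is the only in-neighbor of $t$.

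Then $s$ reaches $t$ if and only if $u_i$ precedes $z_y$. In that case, $s\to u_i\to z_y\to t\to s$ is a cycle and every other vertex $v$ satisfies $t\to v\to s$, so the tournament is strongly connected. Either problem therefore reveals the bit. Fact~\ref{fact:aug} gives the bound $\Omega(mg)=\Omega(n\log n)$.
\end{proof}

\section{Implications in Communication and Query Complexity}\label{sec:impli}

The indegrees determine the ordered SCCs of a tournament \cite{GK24}. Alice can send her contributions to them in $n\lceil\log n\rceil$ bits. Theorem~\ref{thm:lb-det} shows that interaction cannot improve even the leading constant.

\begin{corollary}
The deterministic communication complexity of each of \sconnt and \reacht is $(1\pm o(1))\,n\log n$.
\end{corollary}

A \emph{cut query} returns the number of edges entering a chosen vertex set. The $n$ singleton queries solve both problems, and this was known to be optimal up to a factor $\log n$ \cite{GKMM26}. Two players can simulate a query with $O(\log n)$ bits, so Theorem~\ref{thm:lb-det} removes this factor for deterministic algorithms.

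\begin{corollary}
The deterministic cut-query complexity of each of \sconnt and \reacht is $\Theta(n)$.
\end{corollary}

\begin{thebibliography}{GKMM26}

\bibitem[AMS99]{AMS99} N. Alon, Y. Matias, and M. Szegedy. The space complexity of approximating the frequency moments. \emph{J. Comput. Syst. Sci.}, 58(1):137--147, 1999.

\bibitem[BC82]{BC82} A. Borodin and S. Cook. A time-space tradeoff for sorting on a general sequential model of computation. \emph{SIAM J. Comput.}, 11(2):287--297, 1982.

\bibitem[BJW22]{BJW22} A. Baweja, J. Jia, and D. P. Woodruff. An efficient semi-streaming PTAS for tournament feedback arc set with few passes. In \emph{ITCS}, 2022.

\bibitem[CCLT26]{CCLT26} H.-L. Chen, T.-M. Cheung, P.-T. Lin, and M.-T. Tsai. Independence-number parameterized space complexity for directed connectivity certificate. arXiv:2602.12668, 2026.

\bibitem[CFL83]{CFL83} A. K. Chandra, M. L. Furst, and R. J. Lipton. Multi-party protocols. In \emph{STOC}, 1983.

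\bibitem[CGMV20]{CGMV20} A. Chakrabarti, P. Ghosh, A. McGregor, and S. Vorotnikova. Vertex ordering problems in directed graph streams. In \emph{SODA}, 2020.

\bibitem[GJ26]{GJ26} P. Ghosh and A. Janfaza. Square-root pass semi-streaming algorithms for digraph problems. arXiv:2611.03594, 2026.

\bibitem[GK24]{GK24} P. Ghosh and S. Kuchlous. New algorithms and lower bounds for streaming tournaments. In \emph{ESA}, 2024. Section numbers refer to arXiv:2405.05952.

\bibitem[GKMM26]{GKMM26} P. Ghosh, S. Kuchlous, S. Mehra, and S. Mukhopadhyay. The power of the score sequence of a tournament. arXiv:2607.15260, 2026.

\bibitem[HLMT26]{HLMT26} G. Hoppenworth, G. Z. Li, S. Mahabadi, and J. Tarnawski. Semi-streaming reachability and shortest paths in $n^{1/3+o(1)}$ passes. arXiv:2611.05061, 2026.

\bibitem[HM66]{HM66} F. Harary and L. Moser. The theory of round robin tournaments. \emph{Amer. Math. Monthly}, 73(3):231--246, 1966.

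\bibitem[HMT88]{HMT88} A. Hajnal, W. Maass, and G. Tur\'an. On the communication complexity of graph properties. In \emph{STOC}, 1988.

\bibitem[Lan53]{Lan53} H. G. Landau. On dominance relations and the structure of animal societies: III. The condition for a score structure. \emph{Bull. Math. Biophys.}, 15:143--148, 1953.

\bibitem[Mas69]{Mas69} J. L. Massey. Shift-register synthesis and BCH decoding. \emph{IEEE Trans. Inf. Theory}, 15(1):122--127, 1969.

\bibitem[MNSW98]{MNSW98} P. B. Miltersen, N. Nisan, S. Safra, and A. Wigderson. On data structures and asymmetric communication complexity. \emph{J. Comput. Syst. Sci.}, 57(1):37--49, 1998.

\bibitem[MP80]{MP80} J. I. Munro and M. S. Paterson. Selection and sorting with limited storage. \emph{Theor. Comput. Sci.}, 12(3):315--323, 1980.

\bibitem[MPSS24]{MPSS24} N. S. Mande, M. Paraashar, S. Sanyal, and N. Saurabh. On the communication complexity of finding a king in a tournament. arXiv:2402.14751, 2024.

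\bibitem[MS82]{MS82} K. Mehlhorn and E. M. Schmidt. Las Vegas is better than determinism in VLSI and distributed computing. In \emph{STOC}, 1982.

\bibitem[Sta82]{Sta82} R. P. Stanley. Some aspects of groups acting on finite posets. \emph{J. Combin. Theory Ser. A}, 32(2):132--161, 1982.

\bibitem[Tan01]{Tan01} T. Tantau. A note on the complexity of the reachability problem for tournaments. ECCC TR01-092, 2001.

\end{thebibliography}
\end{document}
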